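\documentclass[12pt]{amsart}
\usepackage{amssymb, enumitem, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newcommand \la{\lambda}
\newcommand \ve{\varepsilon}
\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \bh{\mathbb{H}}
\newcommand \bo{\mathbb{O}}
\newcommand \SO{\mathrm{SO}}
\newcommand \Sp{\mathrm{Sp}}
\newcommand \SU{\mathrm{SU}}
\newcommand \Ff{\mathrm{F}_4}
\newcommand \sA{\mathsf{A}}
\newcommand \sK{\mathsf{K}}
\newcommand \sS{\mathsf{S}}
\newcommand \sL{\mathsf{L}}
\newcommand \sQ{\mathsf{Q}}
\newcommand \sR{\mathsf{R}}
\newcommand \cI{\mathcal{I}}
\newcommand \cL{\mathcal{L}}
\newcommand \g{\mathfrak{g}}
\newcommand \h{\mathfrak{h}}
\newcommand \m{\mathfrak{m}}
\newcommand \n{\mathfrak{n}}
\newcommand \fa{\mathfrak{a}}
\newcommand \fl{\mathfrak{l}}
\newcommand \soo{\mathfrak{so}}
\newcommand \ri{\mathrm{i}}
\newcommand \Sym{\operatorname{Sym}}
\newcommand \Ad{\operatorname{Ad}}
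\newcommand \ad{\operatorname{ad}}
\newcommand \Hom{\operatorname{Hom}}
\newcommand \res{\operatorname{res}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Killing tensors on homogeneous spaces]{Killing tensors of arbitrary rank on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Killing tensor fields of all ranks on every compact normal homogeneous space $G/H$. They form a free module over the algebra of $G$-invariant symmetric tensor fields, generated by a copy of the space of holomorphic symmetric contravariant tensor fields on a flag manifold of $G$. The same holds, over the algebra of invariant Killing tensor fields, for all invariant metrics outside a countable union of proper algebraic subsets; such exceptions do occur. For symmetric spaces this gives one dimension formula valid in every rank. On $\bh P^n$ and $\bo P^2$ we also find, in every rank, the irreducible decomposition of the space of Killing tensor fields modulo the polynomials in Killing vector fields.
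\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

We regard a symmetric contravariant tensor field of rank $d$ on a Riemannian manifold $M$ as a function on $T^*M$ which is a homogeneous polynomial of degree $d$ on each fibre. It is a \emph{Killing tensor field} if it Poisson commutes with the Hamiltonian $E$ of the geodesic flow. This condition is real and linear, and we allow complex coefficients throughout. The Killing tensor fields of rank $d$ form a finite-dimensional space $\sK^d(M)$. The graded algebra $\sK(M)=\bigoplus_d \sK^d(M)$ contains the subalgebra $\sS(M)$ generated by Killing vector fields, whose elements are called \emph{decomposable}.

One has $\sK(M)=\sS(M)$ for spheres \cite{Tho} and for complex projective spaces \cite{ST,East}, and \cite[Question~3.9]{BMMT} asked whether this persists for all symmetric spaces. Matveev and Nikolayevsky \cite{MN1} showed that it does not. On $\bh P^n$, $n\ge3$, and on $\bo P^2$ they constructed an irreducible module $\sQ\subset\sK^2(M)$ with $\sQ\cap\sS^2(M)=0$, and later they proved that $\sK^2(M)=\sS^2(M)\oplus\sQ$ \cite{MN2}. Eastwood and Leistner \cite{EL} found further examples on $\mathrm{E}_6/\Ff$. Dearricott and Nikolayevsky \cite{DN} proved that $\sK(\bh P^n)$ is generated in ranks $1$ and $2$. The strongest result to date is due to Jentsch \cite{Jen}: for a symmetric space of compact type, $\sK(M)$ is the normalisation of $\sS(M)$. He also determines generators of $\sK(M)$ case by case.

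We go further in two directions. We drop the assumption that the space is symmetric, and on the two families of \cite{MN1} we compute the whole quotient $\sK(M)/\sS(M)$.

Let $M=G/H$, where $G$ is a compact connected Lie group and $H$ is a closed subgroup. An invariant metric on $M$ is \emph{normal} if it is induced by a bi-invariant metric on $G$. Fix an invariant inner product on $\g$ and put $\m=\h^\perp$. The centralisers in $G$ of the elements of an open dense subset of $\m$ are conjugate to one subgroup $L$, which we choose to be the centraliser of a point of the closed positive Weyl chamber. Let $P\subset G_\bc$ be the parabolic subgroup generated by $L_\bc$ and the negative root subgroups. Define
\begin{equation*}
F=G/L=G_\bc/P, \qquad \sR(F)=\bigoplus\nolimits_{d\ge0}H^0(F,\Sym^d TF)=\bc[T^*F].
\end{equation*}

\begin{theorem}\label{t:main}
There is a graded $G$-module $\sL\cong\sR(F)$ of symmetric contravariant tensor fields on $M=G/H$, independent of the metric, with the following properties.
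\begin{enumerate}[label=\emph{(\alph*)}]
\item For every $G$-invariant metric we have $\sL\subset\sK(M)$, and the multiplication map
\begin{equation}\label{eq:mult}
\sK(M)^G\otimes\sL\longrightarrow\sK(M)
\end{equation}
is injective. Its image is a subalgebra, whose quotient by the ideal generated by the invariant elements of positive rank is the algebra $\sR(F)$.
\item For every normal metric the map \eqref{eq:mult} is bijective, and
\begin{equation*}
\sK(M)=\bc[\m]^H\otimes\sL .
\end{equation*}
\item In the cone of Hamiltonians of all $G$-invariant metrics, those for which \eqref{eq:mult} is not bijective form a countable union of proper algebraic subsets.
\end{enumerate}
\end{theorem}

The set in (c) may be nonempty, and it need not be a finite union of algebraic subsets; see the end of Section~\ref{s:main}.

The module $\sR(F)$ is explicit. Let $\delta$ be the half-sum of the positive roots. Then
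\begin{equation}\label{eq:hd}
h_d:=\dim\sR^d(F)=\sum_{\{\alpha_1,\dots,\alpha_d\}}\ \prod_{\beta>0}\frac{(\alpha_1+\dots+\alpha_d+\delta,\beta)}{(\delta,\beta)},
\end{equation}
where the sum is over the multisets of $d$ positive roots which are not roots of $L$. Replacing Weyl's dimension polynomial by his character formula gives the character of $\sR^d(F)$.

\begin{corollary}\label{c:dim}
For a normal metric, the algebra $\sK(M)$ is finitely generated, and $\dim\sK^d(M)=\sum_j h_{d-j}\dim(\Sym^j\m)^H$. If $M$ is a simply connected symmetric space of compact type, then $L$ is conjugate to the centraliser of a maximal abelian subspace of $\m$, and
\begin{equation*}
\sum_{d\ge0}\dim\sK^d(M)\,t^d=\frac{\sum_{d\ge0}h_d\,t^d}{(1-t^{d_1})\cdots(1-t^{d_r})},
\end{equation*}
where $d_1,\dots,d_r$ are the degrees of the restricted Weyl group.
\end{corollary}

This extends the dimension formulas for spheres \cite{Tho}, for $\bc P^n$ \cite{East} and for compact groups \cite[Theorem~4.2]{Jen}. By \cite[Theorem~2]{MN2} it also holds for the noncompact duals.

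\begin{corollary}\label{c:gen}
The image of \eqref{eq:mult} is generated by $\sK(M)^G$ and the Killing vector fields from $\g$ if and only if the moment map $T^*F\to\g_\bc$ is birational onto a normal variety. This is so if $\h$ is abelian, and also if all simple ideals of $\g$ are of type $A$.
\end{corollary}

For example, for almost every left-invariant metric on a compact connected Lie group, $\sK(M)$ is generated by the right-invariant vector fields and the left-invariant Killing tensor fields; compare \cite[Problem~60]{BKM}.

We now return to the spaces of \cite{MN1}. Let $V(\la)$ denote the irreducible module with highest weight $\la$, written in the standard coordinates $\ve_i$. For $\Ff$, the modules $V(\ve_1)$ and $V(\ve_1+\ve_2)$ have dimensions $26$ and $52$.

\begin{theorem}\label{t:hpn}
For $n\ge3$ and every $d$, there is an isomorphism of $\Sp(n+1)$-modules
\begin{equation*}
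\sK^d(\bh P^n)/\sS^d(\bh P^n)\cong\bigoplus V(\la_1\ve_1+\la_2\ve_2+\la_3\ve_3+\la_4\ve_4),
\end{equation*}
where the sum is over the partitions $\la_1\ge\la_2\ge\la_3\ge\la_4$ of $2d$ into four odd parts.
\end{theorem}

\begin{theorem}\label{t:op2}
For every $d$, there is an isomorphism of $\Ff$-modules
\begin{equation*}
\sK^d(\bo P^2)/\sS^d(\bo P^2)\cong\bigoplus_{0\le a\le d-2,\ d-a\ \mathrm{even}} V\big((d-1)\ve_1+a\ve_2\big).
\end{equation*}
\end{theorem}

For $d=2$ each sum has one term, the module $\sQ$ of \cite{MN1}. We do not compute $\sK(M)/\sS(M)$ for symmetric spaces of higher rank, nor $\sK(M)^G$ for metrics which are not normal.

Theorem~\ref{t:main} is modelled on Kostant's separation of variables \cite{Kos}. Bolsinov and Jovanovi\'c \cite{BJ} showed that for a normal metric the Noether integrals and the invariant functions form a functionally complete set; the issue here is to find all polynomial integrals. The algebraic framework is that of Knop \cite{Kn1,Kn2} and Broer \cite{Bro}. In particular, the algebraic part of our argument is close to, and in part contained in, Knop's results on the moment map and on Poisson commutants \cite[Section~9]{Kn2}, which were applied to Killing tensors in \cite{Jen}. We give a direct proof which uses no classification. The module $\sL$ is constructed in Section~\ref{s:L}, and Theorem~\ref{t:main} is proved in Section~\ref{s:main}. The proofs of Theorems~\ref{t:hpn} and~\ref{t:op2} start from the generation results of \cite{DN} and \cite{Jen}, which are used nowhere else.

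\section{Twisted cotangent bundles. Construction of the module $\sL$}
\label{s:L}

We identify $T^*M$ with $G\times_H\m$, so that the moment map is $\mu[g,x]=\Ad_gx$. We write $\sA=\bc[\m]^H$ for the algebra of invariant tensor fields, and put $k=\dim_\bc F$.

By the principal cross-section theorem \cite[Theorem~3.1]{LMTW}, there is an open face $\sigma$ of the closed Weyl chamber such that $\Sigma=\mu^{-1}(\sigma)$ is a connected symplectic submanifold and $G\Sigma\cong G\times_L\Sigma$ is open and dense in $T^*M$. Here $L$ is the centraliser of $\sigma$. Thus $\m_\sigma=\m\cap\Ad_G\sigma$ is open and dense in $\m$. Applying the same theorem to $G/H^0$, we see that $\m_\sigma$ is connected.

Let $\fa$ be the linear span of $\mu(\Sigma)$. It lies in the centre of $\fl$, and its centraliser is $L$. An element $\eta\in\fl$ acts trivially on $\Sigma$ if and only if $\<\mu,\eta\>$ is constant on $\Sigma$. As $\Sigma$ is stable under positive dilations, this means that $\eta\perp\fa$. Hence the kernel $L_0$ of the action of $L$ on $\Sigma$ has Lie algebra $\fl\cap\fa^\perp$. The torus $L/L_0$ acts effectively on the connected manifold $\Sigma$, and so it has a free orbit. Along this orbit $\mu:\Sigma\to\fa$ is a submersion. Therefore $\mu(\Sigma)$ has nonempty interior in $\fa$.

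Let $\n$ be the nilradical of the Lie algebra of $P$. Consider the vector bundle over $F$
\begin{equation*}
Z=G_\bc\times_P(\fa_\bc+\n)\subset F\times\g_\bc ,
\end{equation*}
with the proper map $\rho:Z\to\g_\bc$ and the projection $\pi:Z\to\fa_\bc$. The fibres $Z_\xi=\pi^{-1}(\xi)$ are irreducible of dimension $2k$, and $Z_0=T^*F$. We recall three standard facts.

First, $Z$ is a Poisson manifold with symplectic leaves $Z_\xi$, and $\rho$ is a Poisson map, the moment map for $G_\bc$. Indeed, $Z$ is a union of leaves in the quotient of $T^*(G_\bc/[P,P])$ by the free action of the torus $P/[P,P]$.

Second, every $Z_\xi$ contains a dense $G_\bc$-orbit. For $\xi=0$ this is Richardson's theorem \cite{Ric}. The general case follows, because the union of the $2k$-dimensional orbits is open in $Z$ and is stable under dilations. The moment map of a transitive action is an immersion, so the image of the dense orbit in $\g_\bc$ also has dimension $2k$.

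Third, if the centraliser of $\xi$ is $L_\bc$, then $\rho$ maps $Z_\xi$ isomorphically onto the closed orbit $\Ad_{G_\bc}\xi\cong G_\bc/L_\bc$.

Let $W$ be the Weyl group, and let $\Gamma$ be the group of transformations of $\fa$ induced by the elements of $W$ which preserve $\fa$. Consider the subspaces $\fa_\bc\cap w\fa_\bc$ with $w\fa\ne\fa$, and the fixed subspaces of the nontrivial elements of $\Gamma$. Their dimensions are less than $\dim\fa$, so there is a homogeneous invariant polynomial $c$ on $\g_\bc$ which vanishes on all of them, but not on $\fa$. If $\xi\in\fa_\bc$ and $c(\xi)\ne0$, then the centraliser of $\xi$ is $L_\bc$, and $W\xi\cap\fa_\bc$ is a free $\Gamma$-orbit. Hence $(\rho,\pi)$ identifies $Z^\circ=\{c\circ\rho\ne0\}$ with
\begin{equation*}
\{(y,\xi)\in\g_\bc\times\fa_\bc \mid c(\xi)\ne0,\ y\in\Ad_{G_\bc}\xi\}.
\end{equation*}
The group $\Gamma$ acts on $Z^\circ$ through the second component. The map $\rho|_{Z^\circ}$ is an immersion, and is a Galois covering of its image with group $\Gamma$.

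The algebra $\bc[Z]$ is graded by the degree on the fibres of $Z\to F$. As $\rho$ is proper and $Z$ is smooth, $\bc[Z]$ is the integral closure of $\rho^*\bc[\g_\bc]$ in $\bc[Z^\circ]$. So $\Gamma$ acts on $\bc[Z]$ by graded automorphisms commuting with $G_\bc$.

\begin{lemma}\label{l:free}
There is a graded $(G_\bc\times\Gamma)$-submodule $\cL\subset\bc[Z]$ which restricts isomorphically onto $\bc[Z_0]=\sR(F)$, and $\bc[Z]=\bc[\fa]\otimes\cL$. The restriction of $\cL$ to any $Z_\xi$ is injective. Moreover, $\dim\Hom_G(V^*,\cL)=\dim V^L$ for every irreducible $G$-module $V$.
\end{lemma}

\begin{proof}
The variety $T^*F$ has trivial canonical bundle, and is proper and generically finite over an affine variety. The Grauert--Riemenschneider theorem \cite{GR} therefore gives
\begin{equation}\label{eq:van}
H^i(F,\Sym^dTF)=0\quad\text{for } i>0,\ d\ge0 .
\end{equation}
The bundle $\Sym^dZ^*$ has a filtration with quotients $\Sym^j\fa_\bc^*\otimes\Sym^{d-j}TF$. By \eqref{eq:van}, the quotients of the induced filtration on sections are $\Sym^j\fa_\bc^*\otimes\sR^{d-j}(F)$. Hence $\bc[Z]\to\sR(F)$ is onto, and $\bc[Z]=\bc[\fa]\otimes\cL$ for any graded complement $\cL$ to its kernel. That kernel is the ideal generated by $\fa_\bc^*$, which is $(G_\bc\times\Gamma)$-stable. So we may choose $\cL$ stable as well.

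Suppose that $f\in\cL$ vanishes on $Z_\xi$. Then $f[g,\xi+ty]=0$ for $g\in G_\bc$, $y\in\n$ and $t\in\bc$. The leading coefficient in $t$ shows that the top homogeneous component of $f$ vanishes on $Z_0$. Thus $f=0$. Finally, if $c(\xi)\ne0$, then $Z_\xi$ is closed in $\g_\bc$, so $\bc[Z]$, and hence $\cL$, restricts onto $\bc[Z_\xi]$. Therefore $\cL\cong\bc[G_\bc/L_\bc]$, and the last assertion is Frobenius reciprocity.
\end{proof}

Formula \eqref{eq:hd} follows from \eqref{eq:van} and the Borel--Weil--Bott theorem, since the weights of $TF$ are the positive roots which are not roots of $L$.

The closed subvariety $\rho(Z)$ contains $\m_\sigma$, and hence $\m_\bc$. So the adjoint orbit of any $x\in\m_\bc$ has dimension at most $2k$. We call $x$ \emph{regular} if equality holds; this is a Zariski open condition. All points of $\m^\circ=\{x\in\m_\bc\mid c(x)\ne0\}$ are regular, and $\m^\circ\ne\varnothing$ because $\mu(\Sigma)$ has interior points in $\fa$.

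\begin{lemma}\label{l:codim}
Every irreducible component $D$ of $\m_\bc\setminus\m^\circ$ contains a regular point. Thus the non-regular points have codimension at least $2$ in $\m_\bc$.
\end{lemma}

\begin{proof}
We work on the holomorphic symplectic manifold $T^*(G_\bc/H_\bc)=G_\bc\times_{H_\bc}\m_\bc$, near $[1,x]$, where $x$ is a smooth point of $D$ lying on no other component. There $c\circ\mu=\tau^r$ for a local coordinate $\tau$ and some $r\ge1$. As $c$ is a Casimir function, $\tau$ Poisson commutes with the components of $\mu$. Complete $\tau$ to Darboux coordinates $(\tau,\vartheta,y)$, where $\vartheta$ is conjugate to $\tau$ and $y$ ranges over a symplectic ball $B$. Then $\mu$ does not depend on $\vartheta$, and for every fixed $\tau$ the map $B\ni y\mapsto\mu(\tau,y)$ is Poisson.

Substitute $\tau=t^{|\Gamma|}$. For $t\ne0$, the map $\mu$ then has a single-valued holomorphic lift $\nu(t,y)\in Z^\circ$. Since $\rho|_{Z^\circ}$ is a Poisson immersion, each $\nu(t,\cdot)$ is Poisson. The components of $\pi\circ\nu$ are integral over polynomials in $\mu$. Hence they are locally bounded and extend holomorphically to $t=0$. The projection of $\nu$ to the projective variety $F$ is a rational function of $\mu$ and $\pi\circ\nu$. It is therefore meromorphic, and so holomorphic outside a set of codimension $2$. After replacing $B$ by a suitable smaller ball, we may assume that $\nu$ extends holomorphically to $t=0$.

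By continuity, $\nu(0,\cdot):B\to Z$ is Poisson. Local Hamiltonian flows on $Z$ lift through a Poisson map, so its image contains an open subset of a leaf $Z_\xi$. This subset meets the dense orbit. Hence for some $y$ the adjoint orbit of $\mu(0,y)$ has dimension $2k$, and $\mu(0,y)$ is conjugate to a point of $D$.
\end{proof}

Define a $G$-equivariant real analytic lift of $\mu$ by
\begin{equation*}
\psi:G\Sigma\to Z,\qquad \psi(gz)=[g,\mu(z)]\quad\text{for } g\in G,\ z\in\Sigma .
\end{equation*}
It commutes with positive dilations and is constant on the level sets of $\mu$.

\begin{lemma}\label{l:ext}
For $f\in\cL$ of degree $d$, the function $f\circ\psi$ extends to a tensor field $\hat f$ of rank $d$ on $M$, which Poisson commutes with $\sA$. For every regular $x\in\m_\bc$, the map sending $f\in\cL$ to the function $g\mapsto\hat f[g,x]$ on $G$ is injective.
\end{lemma}

\begin{proof}
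The covering $Z^\circ\to\rho(Z^\circ)$, restricted to $\m^\circ$, has a monodromy homomorphism $\pi_1(\m^\circ)\to\Gamma$. We claim that its image acts trivially on $\cL$. The group $\pi_1(\m^\circ)$ is normally generated by one small loop around each component of $\m_\bc\setminus\m^\circ$. By Lemma~\ref{l:codim}, we may take this loop in a transversal disc $\tau\mapsto x(\tau)$ whose centre $x(0)$ is regular. Let $\gamma$ be its monodromy, and let $z(\tau)\in Z^\circ$ be a multivalued lift of $x(\tau)$.

For $f\in\cL$, the function $f(z(t^{|\Gamma|}))$ is single-valued and bounded near $t=0$, so it has a limit there. Consequently $(f-\gamma^*f)(z(\tau))\to0$ as $\tau\to0$. As $\rho$ is proper, $z(\tau)$ has a limit point $z_0$ over $x(0)$. The $G_\bc$-submodule $(1-\gamma^*)\cL$ of $\cL$ vanishes at $z_0$, and hence on the orbit of $z_0$. This orbit is dense in a fibre $Z_\xi$, because $x(0)$ is regular. By Lemma~\ref{l:free}, $(1-\gamma^*)\cL=0$, as claimed.

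Near a point of $\m_\sigma\cap\m^\circ$, take the holomorphic lift $x\mapsto z(x)$ which agrees with $\psi[1,x]$ for real $x$, and continue it analytically. By the claim, $\hat f(g,x)=f(gz(x))$ is single-valued on $G\times\m^\circ$. It is locally bounded on $G\times\m_\bc$ and homogeneous in $x$, so it is a polynomial in $x$. As $\m_\sigma$ is connected, $\hat f(g,x)=f(\psi[g,x])$ on all of $G\times\m_\sigma$. Therefore $\hat f$ descends to $G\times_H\m$. The Hamiltonian flow of a real invariant function preserves $\mu$, and hence preserves $\psi$ and $\hat f$.

By properness again, over every $x\in\m_\bc$ there is a point $z\in Z$ such that $\hat f[g,x]=f(gz)$ for all $f\in\cL$ and $g\in G$. If $x$ is regular, then $Gz$ is Zariski dense in a fibre $Z_\xi$, and the last assertion follows from Lemma~\ref{l:free}.
\end{proof}

We define $\sL=\{\hat f\mid f\in\cL\}$. As a graded $G$-module, it is isomorphic to $\sR(F)$.

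\section{Invariant metrics. Proof of Theorem~\ref{t:main}}
\label{s:main}

Let $V$ be an irreducible $G$-module. The $G$-homomorphisms from $V^*$ to the space of tensor fields of rank $d$ correspond to the equivariant maps $\Phi:T^*M\to V$ which are homogeneous polynomials of degree $d$ on the fibres. Such a map is determined by its restriction to $\m$, so these maps form a finite-dimensional space $C_{V,d}$. As each $\sK^d(M)$ is a finite-dimensional $G$-module, it suffices to find those $\Phi$ which are first integrals.

We start with (b). A normal metric has Hamiltonian $E_0=\frac12\<B\mu,\mu\>$, where $B$ is a positive definite operator on $\g$ commuting with $G$. Its flow is $z\mapsto\exp(tB\mu(z))z$. Thus $\sK(M)^G=\sA$, and $\Phi$ is a first integral if and only if
\begin{equation}\label{eq:int}
(B\mu(z))\cdot\Phi(z)=0\quad\text{for all } z\in T^*M .
\end{equation}
We use a non-resonance argument, as was done on maximal flats in \cite[Lemma~3.2]{Jen}. On $\Sigma$, the map $\Phi$ takes values in $V^{L_0}$. This space is a sum of weight spaces on which $\fl$ acts by the scalars $\ri\<\eta,\cdot\>$ with $\eta\in\fa$. For the corresponding components of $\Phi$, equation \eqref{eq:int} reads $\<\eta,B\mu\>\Phi_\eta=0$. If $\eta\ne0$, the analytic function $\<\eta,B\mu\>$ is not identically zero on $\Sigma$, because $\mu(\Sigma)$ spans $\fa$ and $\<\eta,B\eta\>>0$. As $\Sigma$ is connected, $\Phi_\eta=0$. So $\Phi(\Sigma)\subset V^L$.

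Let $N=\dim V^L$. By Lemmas~\ref{l:free} and~\ref{l:ext}, a homogeneous basis of $\Hom_G(V^*,\sL)$ gives first integrals $\Phi_1,\dots,\Phi_N$ whose values are linearly independent at every regular point of $\m_\bc$. They too map $\Sigma$ to $V^L$. Hence $\Phi\wedge\Phi_1\wedge\dots\wedge\Phi_N$ vanishes on $G\Sigma$, and so identically. It follows that
\begin{equation*}
\Phi=a_1\Phi_1+\dots+a_N\Phi_N
\end{equation*}
on $\m_\bc$, with uniquely determined rational functions $a_i$ which have no poles at regular points. By Lemma~\ref{l:codim} the $a_i$ are polynomials, and by uniqueness they are $H$-invariant. Conversely, every such combination is a first integral. This proves (b).

Now let $E$ be the Hamiltonian of any invariant metric, and let $\{f_i\}$ be a homogeneous basis of $\cL$. For $a_i\in\sA$, Lemma~\ref{l:ext} gives $\{E,\sum a_i\hat f_i\}=\sum\{E,a_i\}\hat f_i$, and $\{E,a_i\}\in\sA$. By (b), the map \eqref{eq:mult} is injective, and its image is the subalgebra
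\begin{equation}\label{eq:K0}
\sK_0=\{K\in\sK(M)\mid\{E_0,K\}=0\}.
\end{equation}
In $\bc[Z]$ we have $f_if_j=\sum_l b_{ij}^lf_l$ with homogeneous $b_{ij}^l\in\bc[\fa]$. In $\sK_0$ we have $\hat f_i\hat f_j=\sum_l a_{ij}^l\hat f_l$ with $a_{ij}^l\in\sK(M)^G$. The last assertion of Lemma~\ref{l:ext} shows that $a_{ij}^l=b_{ij}^l\circ\pi\circ\psi$ on a dense open set. In particular, the coefficients of degree zero agree. This identifies the quotient algebra in (a) with $\sR(F)$, and proves (a). For $\eta\in\g$, decomposing $\<\rho,\eta\>$ in $\fa_\bc^*\oplus\cL^1$ shows that the class of $\<\mu,\eta\>$ in this quotient is $\<\rho,\eta\>|_{T^*F}$.

For (c), write $D_E=\{E,\cdot\}$ and put $I_{V,d}=D_{E_0}C_{V,d}\subset C_{V,d+1}$. Up to sign, $D_{E_0}$ acts pointwise by the skew-Hermitian operator $B\mu(z)$. So $D_{E_0}^2\Phi=0$ implies $D_{E_0}\Phi=0$; that is, $D_{E_0}$ is injective on $I_{V,d}$. As $D_E$ is linear in $E$, the set
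\begin{equation*}
\Omega_{V,d}=\{E\mid D_E\text{ is not injective on }I_{V,d}\}
\end{equation*}
is algebraic, and it does not contain $E_0$. If $E\in\Omega_{V,d}$, then $E$ has a first integral which does not commute with $E_0$, so $\sK(M)\ne\sK_0$. Suppose that $E$ lies in none of these sets, and that $\Phi\in C_{V,d}$ satisfies $D_E\Phi=0$. Since $\{E,E_0\}=0$, we get $D_ED_{E_0}\Phi=0$, and hence $D_{E_0}\Phi=0$. By \eqref{eq:K0}, $\sK(M)=\sK_0$. So the exceptional set is $\bigcup_{V,d}\Omega_{V,d}$, and Theorem~\ref{t:main} is proved.

\begin{proof}[Proof of Corollaries~\ref{c:dim} and~\ref{c:gen}]
By (a) and induction on the rank, homogeneous elements generate $\sK_0$ as an algebra over $\sK(M)^G$ exactly when their classes generate $\sR(F)$. The algebra $\sR(F)$ is normal, and is finite over the coordinate ring of $\rho(T^*F)$, which is the subalgebra generated by $\g$. As $\sA$ is finitely generated, this gives finite generation in Corollary~\ref{c:dim}, and also the criterion in Corollary~\ref{c:gen}. The dimension formulas follow from (b) and, for symmetric spaces, from Chevalley's theorem on $\bc[\m]^H$.

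The algebra $[\fl,\fl]$ acts trivially on $\Sigma$, so it is conjugate to a subalgebra of $\h$. If $\h$ is abelian, then $L$ is a torus, and $T^*F$ is the Springer resolution of the nilpotent cone, which is normal \cite{Kos}. In type $A$, the centralisers of nilpotent elements in the adjoint group are connected, so $\rho|_{T^*F}$ is birational onto its image. In this case all nilpotent orbit closures are normal \cite{KP}.
\end{proof}

We finish by showing that (c) cannot be improved to all metrics, or to a finite union. The centre of $G$ acts trivially on $F$, and hence on $\sK_0$. So the round metric on $S^{2n+1}=\mathrm{U}(n+1)/\mathrm{U}(n)$, $n\ge1$, is exceptional.

Next let $M=G=\SU(2)\times S^1$. Let $\vartheta$ be the angle on $S^1$ and $p$ its momentum. Let $x_1,x_2,x_3$ be the left-invariant momenta on $\SU(2)$, scaled so that the time $s$ flow of $x_3$ multiplies $x_1+\ri x_2$ by $e^{\ri s}$. The Hamiltonians
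\begin{equation*}
E_t=x_1^2+x_2^2+x_3^2+(p+tx_3)^2,\qquad t\in\br,
\end{equation*}
define left-invariant metrics, and $t=0$ gives a normal one. If $t=a/b$ with integers $a\ne0$ and $b>0$, then $e^{-\ri a\vartheta}(x_1+\ri x_2)^b$ is a Killing tensor field which is not fixed by the centre. So all nonzero rational $t$ are exceptional, while $t=0$ is not. Thus the exceptional set is not closed.

\section{Invariants of $\SO(4)$. Proof of Theorem~\ref{t:hpn}}
\label{s:hpn}

Consider the polynomials in $(X,Y)\in\br^{4n+4}\otimes\br^2$ which are invariant under $\Sp(1)\times\mathrm{SL}(2)$. Restricting them to the pairs where $\|X\|=1$ and $Y$ is horizontal for the Hopf fibration, we obtain Killing tensor fields on $\bh P^n$. By \cite[Proposition~3 and Section~2.1]{DN}, every Killing tensor field arises in this way.

The complexified space of pairs is $\bc^{2n+2}\otimes\bc^4$, and the complexification of $\Sp(1)\times\mathrm{SL}(2)$ acts on $\bc^4=\bc^2\otimes\bc^2$ as $\SO(4,\bc)$. We view its points as tuples $v=(v_1,\dots,v_{2n+2})$ of vectors in $\bc^4$. So we have a surjective homomorphism
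\begin{equation*}
\res:\bc[v]^{\SO(4)}=\cI_+\oplus\cI_-\longrightarrow\sK(\bh P^n),
\end{equation*}
which takes degree $2d$ to rank $d$. Here $\mathrm{O}(4)$ acts trivially on $\cI_+$ and by the determinant on $\cI_-$. The algebra $\cI_+$ is generated by the inner products $(v_a,v_b)$, and therefore $\res\cI_+=\sS(\bh P^n)$.

The quadratic $\Sp(n+1)$-invariants are the six components of
\begin{equation*}
\Theta=\sum\nolimits_{a,b}\omega^{ab}\,v_a\wedge v_b\in\Lambda^2\bc^4,
\end{equation*}
where $\omega$ is the symplectic form. Let $(\Theta)$ be the ideal which they generate, and let $S_\la$ denote the Schur functor. We use the classical decompositions \cite[Chapter~5]{GW}, valid as $n+1\ge4$:
\begin{equation}\label{eq:howe}
\bc[v]=\bigoplus_\la S_\la\bc^4\otimes S_\la\bc^{2n+2},\qquad
\bc[v]/(\Theta)=\bigoplus_\la S_\la\bc^4\otimes V(\la).
\end{equation}
The sums are over the partitions $\la=(\la_1,\dots,\la_4)$, and the summand $\la$ has degree $|\la|$. By the Cartan--Helgason theorem, $S_\la\bc^4$ has a nonzero $\SO(4)$-fixed vector if and only if the four numbers $\la_i$ have the same parity. This vector is unique up to scale, and is fixed by $\mathrm{O}(4)$ exactly when the $\la_i$ are even.

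We claim that $\res$ maps $\cI_-\cap(\Theta)$ into $\sS(\bh P^n)$. By averaging, an element of this intersection can be written as $(\Theta,\Psi(v))$, where $\Psi$ is a polynomial map to $\Lambda^2\bc^4$ which is $\mathrm{O}(4)$-equivariant up to the factor $\det$. Then its Hodge dual $*\Psi$ is equivariant, and $(\Theta,*\Psi)\in\cI_+$. The self-dual and anti-self-dual parts of $\Theta$ are given, in some order, by the three functions $\<J_\alpha X,Y\>$, where $J_1,J_2,J_3$ is the quaternionic structure, and by $\|X\|^2,\<X,Y\>,\|Y\|^2$. The first three vanish on horizontal pairs. There $*\Theta=\pm\Theta$ with a fixed sign, so $\res(\Theta,\Psi)=\pm\res(\Theta,*\Psi)$. This proves the claim. By \eqref{eq:howe}, $\sK^d/\sS^d$ is a quotient of the sum in the theorem.

It remains to show that each summand $V(\la)$ survives. The restriction of $S_{\la'}\bc^{2n+2}$ to $\Sp(n+1)$ is the sum of $V(\la')$ and modules $V(\nu)$ with $|\nu|<|\la'|$. So $V(\la)$, with $\la$ a partition of $2d$ into four odd parts, does not occur in degree $2d$ of $\cI_+$. Hence it does not occur in $\sS^d$.

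To see that it occurs in $\sK^d$, number the vectors so that the coordinates of $v_i$ have weight $\ve_i$ for $i\le4$. The Gram determinant $\Delta_i$ of $v_1,\dots,v_i$ and $\kappa=\det(v_1,\dots,v_4)$ are highest weight vectors, of weights $2(\ve_1+\dots+\ve_i)$ and $\ve_1+\dots+\ve_4$. The module $V(\ve_1+\dots+\ve_4)$ occurs once among the quartic invariants, and it occurs in $\sK^2$ by \cite[Section~2]{MN1}. So $\res\kappa\ne0$. If $\res\Delta_i=0$, then by equivariance all $i\times i$ minors of the Gram matrix of $v_1,\dots,v_4$ restrict to zero. So does its determinant $\kappa^2$, a contradiction. As $\sK(\bh P^n)$ consists of analytic functions, it has no zero divisors. Therefore
\begin{equation*}
\res\big(\Delta_1^{(\la_1-\la_2)/2}\Delta_2^{(\la_2-\la_3)/2}\Delta_3^{(\la_3-\la_4)/2}\kappa^{\la_4}\big)
\end{equation*}
is a nonzero highest weight vector of weight $\la$ in $\sK^d$. This completes the proof.

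\section{The Albert algebra. Proof of Theorem~\ref{t:op2}}
\label{s:op2}

In this section $\g$ is the complex Lie algebra of type $\Ff$, and we omit $\bo P^2$ from the notation. Let $J$ be the complexified Albert algebra $H_3(\bo)$, with the trace form $\<\cdot,\cdot\>$. Let $\ell_A$ be the operator of Jordan multiplication by $A$, and let $V=V(\ve_1)$ be the traceless part of $J$. We use the fact that \emph{the algebra $\sK$ is generated by $\sK^1$ and $\sQ$}; see \cite[Section~7, case FII]{Jen} and \cite[Theorem~4(c)]{MN2}.

Denote the matrix units by $e_{ij}$. Put $u=e_{11}+e_{22}$, and let $D$ be the derivation $A\mapsto[e_{21}-e_{12},A]$ of $J$. The module $\sQ$ is spanned by the components of an equivariant quadratic map $\kappa:T^*\bo P^2\to V$. The computation in \cite[Section~3]{MN1} shows that, after rescaling, on the geodesic $s\mapsto\exp(sD)e_{11}$ we have
\begin{equation*}
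E=1,\qquad \mu=D,\qquad \kappa=u-\tfrac23I .
\end{equation*}
As $\Ff$ is transitive on the unit sphere bundle, an identity between homogeneous equivariant maps of the same degree may be checked at this one point. Note also that $E\in\sS^2$.

\begin{lemma}\label{l:rel}
We have $\sQ\cdot\sQ\subset\sS^4$. The multiplication $\g\otimes\sQ\to\sK^3/\sS^3$ factors through the Cartan component $V(2\ve_1+\ve_2)$.
\end{lemma}

\begin{proof}
The eigenvalues of $D^2$ are $0,-1,-4$. Let $\Pi_1$ and $\Pi_2$ be the projections onto the last two eigenspaces. The image of $\Pi_1$ is the $\frac12$-eigenspace of $\ell_u$, and the image of $\Pi_2$ is spanned by $w_1=e_{11}-e_{22}$ and $w_2=e_{12}+e_{21}$. Both projections are linear combinations of $D^2$ and $D^4$. So they are values of equivariant maps with components in $\sS^4$. The same is true of $T=\ell_{w_1}^2+\ell_{w_2}^2$, which depends linearly and equivariantly on $\Pi_2=\frac12(w_1\otimes w_1+w_2\otimes w_2)$.

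We have $Tu=2u$ and $Tw_i=w_i$, and $T=\frac12$ on the image of $\Pi_1$. Moreover, $T$ annihilates $e_{33}$ and the matrices with only an imaginary entry in positions $(1,2)$ and $(2,1)$. Hence $T-\Pi_2-\frac12\Pi_1=u\otimes u$. Projecting to $V\otimes V$, we see that the components of $\kappa\otimes\kappa$ lie in $\sS^4$.

Labelling modules by their dimensions, we have $\g\otimes V=\mathbf{1053}\oplus\mathbf{273}\oplus\mathbf{26}$, where the first summand is the Cartan component, and $\Lambda^2V=\mathbf{273}\oplus\mathbf{52}$. The projection of $\mu\otimes\kappa$ to $\mathbf{26}$ is $\mu\kappa=0$. Define $\beta:\g\otimes V\to\Lambda^2V$ by compressing the skew-symmetric operator $\eta\ell_A+\ell_A\eta$ to $V$, for $\eta\in\g$ and $A\in V$. At our point,
\begin{equation*}
\beta(\mu\otimes\kappa)=2D\big(\Pi_2+\tfrac12\Pi_1-\tfrac23\big)\ne0 .
\end{equation*}
So $\beta$ is the projection to $\mathbf{273}$, up to scale. Since $D(D^2+1)(D^2+4)=0$, the displayed operator is a linear combination of $D$ and $D^3$. Hence the components of $\beta(\mu\otimes\kappa)$ lie in $\sS^3$.
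\end{proof}

By the first assertion, $\sK=\sS+\sS\cdot\sQ$. Let $d=m+2\ge2$, and let $\theta=\ve_1+\ve_2$ be the highest root. Then $\sK^d/\sS^d$ is a quotient of $\Sym^m\g\otimes V$. Passing to the orthogonal complement of the relations given by the second assertion, we see that it is a quotient of
\begin{equation*}
N_m=(\Sym^m\g\otimes V)\cap\big(\g^{\otimes(m-1)}\otimes V(\theta+\ve_1)\big),\qquad N_0=V .
\end{equation*}
We bound $N_m$ by the Casimir argument familiar from Kostant's description of the quadrics defining a highest weight orbit. Let $\Omega=\sum_i\eta_i\otimes\eta_i$, where $\{\eta_i\}$ is an orthonormal basis of $\g$. On a summand $V(\tau)$ of $V(\nu)\otimes V$, it acts by the scalar
\begin{equation*}
(\nu,\ve_1)-\tfrac12\big(\|\nu+\ve_1+\delta\|^2-\|\tau+\delta\|^2\big).
\end{equation*}
This is at most $(\nu,\ve_1)$, with equality only for $\tau=\nu+\ve_1$. On $N_m$, the operator $\Omega$ is a sum of $m$ terms, each equal to $(\theta,\ve_1)=1$. Every weight $\nu$ of $\Sym^m\g$ satisfies $(\nu,\ve_1)\le m$. Hence $N_m$ lies in the sum of the modules $V(\nu+\ve_1)$, taken over the summands $V(\nu)$ of $\Sym^m\g$ with $(\nu,\ve_1)=m$.

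Grade $\g=\g_{-2}\oplus\dots\oplus\g_2$ by assigning the degree $2(\alpha,\ve_1)$ to a root $\alpha$. Then $\g_0=\soo(7)\oplus\bc$, and $\g_2=\bc^7$. The highest weight vectors just described are the $\soo(7)$-highest vectors of $\Sym^m\g_2$. These are $f_1^af_2^j$ with $a+2j=m$, where $f_1$ is the highest root vector and $f_2$ is the invariant quadric, of weight $2\ve_1$. So $\sK^d/\sS^d$ is a quotient of the sum in the theorem.

Each of these summands occurs in $\sK^d$. Indeed, $f_1$ is nonzero in $\sK$. So is $f_2$, because the image in $\sK^2$ of the module $V(2\ve_1)$ which it generates is spanned by the components of the traceless part of $\mu^2|_V$. Multiplying $f_1^af_2^j$ by a highest weight vector of $\sQ$, we obtain a nonzero highest weight vector of weight $(d-1)\ve_1+a\ve_2$. The following lemma shows that it does not lie in $\sS^d$, and so completes the proof of Theorem~\ref{t:op2}.

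\begin{lemma}\label{l:absent}
No module $V((d-1)\ve_1+a\ve_2)$ occurs in $\Sym^d\g$.
\end{lemma}

\begin{proof}
Otherwise $\Sym^d\g$ has an $\soo(7)$-submodule $U$, of degree $2d-2$ for the above grading, which is annihilated by $\g_1\oplus\g_2$ and is isomorphic to the space of harmonic polynomials of degree $a$ on $\bc^7$. Using the Killing form, view $f\in U$ as a polynomial in $x=\sum x_i$, $x_i\in\g_i$. Because of its degree,
\begin{equation*}
f(x)=f'(x_{-2},x_0)+f''(x_{-2},x_{-1}),
\end{equation*}
where $f'$ is linear in $x_0$ and $f''$ is quadratic in $x_{-1}$.

Let $y\in\g_{-2}$ be non-isotropic. It is conjugate under the group of $\g_0$ to a root vector of $-\ve_1$, so it lies in an $\mathfrak{sl}(2)$-triple which defines the grading. Therefore $\ad_y:\g_1\to\g_{-1}$ is bijective and $\ad_y:\g_2\to\g_0$ is injective. Invariance of $f$ under $\exp\g_2$ shows that $f'(y,\cdot)$ vanishes on $[\g_2,y]$. As a module over the stabiliser $\soo(6)$ of $y$, the quotient $\g_0/[\g_2,y]$ is $\Lambda^2\bc^6$. Thus $f\mapsto f'(y,\cdot)$ is an $\soo(6)$-homomorphism $U\to(\Lambda^2\bc^6)^*$. It is zero, since $U$ restricts to a sum of spaces of harmonic polynomials on $\bc^6$.

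Hence $f'=0$, and $f$ vanishes when $x_{-1}=0$. Any $x$ with non-isotropic $x_{-2}$ can be moved into this subspace by an element of $\exp\g_1$. So $f=0$, a contradiction.
\end{proof}

\end{document}
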